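\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newcommand{\m}{\mathfrak m}
\newcommand{\cU}{\mathcal U}
\newcommand{\supp}{\operatorname{supp}}

\title{Local creation of horseshoes near transitive sets of $C^1$ diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buzzi, Crovisier and Fisher proved that an infinite transitive set without dominated splitting is a Hausdorff limit of horseshoes of $C^1$-nearby diffeomorphisms. We allow dominated splittings and find the exact obstruction: horseshoes can be created in every neighborhood of an infinite transitive set if and only if the set does not lie in a normally hyperbolic curve. The horseshoes can be taken Hausdorff-close to the set when it is minimal, or when each of its dominated splittings has a uniform bundle. These results need no genericity and hold in the conservative settings. For a symplectic diffeomorphism, every infinite transitive set is a limit of horseshoes.
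\end{abstract}

\section{Introduction}

Since Smale's work, the horseshoe has been the basic model of chaotic dynamics that survives perturbation. We ask which recurrent sets can give birth to one under a small $C^1$-perturbation. Both the diffeomorphism and the set are prescribed, and the horseshoe must appear near the set.

\paragraph{\it The generic case.}
Takens \cite{Ta} showed that $C^1$-generic conservative diffeomorphisms have transverse homoclinic orbits. In the dissipative setting, Crovisier \cite{C10} proved the weak Palis conjecture: every diffeomorphism is approximated by one that is Morse--Smale or has a horseshoe. A key step, \cite[Theorem B]{C10}, concerns partially hyperbolic chain-transitive sets with one-dimensional center. For generic diffeomorphisms these sets are periodic orbits or limits of non-trivial relative homoclinic classes. Under further assumptions on the central dynamics, \cite{C11} builds heterodimensional cycles near some of them. A generic statement does not answer our question, since a perturbation that makes the system generic may destroy the given set.

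\paragraph{\it The non-generic case.}
Buzzi, Crovisier and Fisher \cite[Theorem 1.1]{BCF} gave a positive answer for any diffeomorphism and any infinite transitive set that has \emph{no dominated splitting}. Some hypothesis is needed. The product of an Anosov automorphism of $\mathbb T^2$ and an irrational rotation has a minimal normally hyperbolic circle, and no horseshoe can be created near it. Bonatti and Crovisier \cite{BC16} characterized the partially hyperbolic sets that are contained in a center manifold. We show that center manifolds of dimension one are the only obstruction.

\paragraph{\it Results.}
Let $M$ be a closed manifold of dimension $d\ge2$ and $f$ a $C^1$-diffeomorphism. We work in one of three classes: all diffeomorphisms, those that preserve a volume form, or those that preserve a symplectic form. \emph{Perturbations and neighborhoods of $f$ are always taken in the chosen class.}

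An invariant compact set is \emph{transitive} if it has a dense forward orbit. A \emph{horseshoe} is a transitive, locally maximal, hyperbolic Cantor set. An invariant compact set $\Lambda$ \emph{lies in a normally hyperbolic curve} if:
\begin{itemize}
\item[--] it has a partially hyperbolic splitting $E^s\oplus E^c\oplus E^u$ with $\dim E^c=1$, where $E^s$ or $E^u$ may be trivial;
\item[--] it is contained in the interior of a compact one-dimensional $C^1$-submanifold $S$ with boundary, tangent to $E^c$ along $\Lambda$, such that $S\cap f(S)$ is a neighborhood of $\Lambda$ in $S$.
\end{itemize}

\begin{theorem}\label{t.main}
For any infinite transitive compact set $\Lambda$ of $f$, exactly one of the following holds.
\begin{itemize}
\item[(i)] $\Lambda$ lies in a normally hyperbolic curve.
\item[(ii)] For all neighborhoods $U$ of $\Lambda$ and $\cU$ of $f$, some $g\in\cU$ has a horseshoe contained in $U$.
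\end{itemize}
\end{theorem}

We call $\Lambda$ a \emph{limit of horseshoes} if there are diffeomorphisms $g_n\to f$ with horseshoes that converge to $\Lambda$ in the Hausdorff topology.

\begin{theorem}\label{t.hausdorff}
Let $\Lambda$ be an infinite transitive compact set that does not lie in a normally hyperbolic curve. Assume that $\Lambda$ is minimal, or that:
\begin{itemize}
\item[(H)] for each dominated splitting $E\oplus F$ over $\Lambda$, the bundle $E$ is uniformly contracted or the bundle $F$ is uniformly expanded.
\end{itemize}
Then $\Lambda$ is a limit of horseshoes.
\end{theorem}

A set without dominated splitting satisfies (H) vacuously and does not lie in a normally hyperbolic curve. So Theorem~\ref{t.hausdorff} contains \cite[Theorem 1.1]{BCF}.

\paragraph{\it Consequences.}
In the symplectic class, the hypothesis of \cite{BCF} can be dropped. In several other cases it is replaced by a necessary and sufficient condition.

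\begin{corollary}\label{c.main}
Let $\Lambda$ be an infinite transitive compact set.
\begin{enumerate}
\item In the symplectic class, $\Lambda$ is a limit of horseshoes.
\item Assume that $\Lambda$ is minimal, or partially hyperbolic with center of dimension at most one, or that $f$ preserves a volume and $d\le3$. Then $\Lambda$ is a limit of horseshoes if and only if it does not lie in a normally hyperbolic curve.
\end{enumerate}
\end{corollary}

\paragraph{\it Comments and questions.}
The main new ingredient is Theorem~\ref{t.neutral}. It produces a horseshoe from two points on a common strong leaf when all center exponents vanish. It assumes nothing about periodic points, orientability of the center, or the topological dynamics along the center. The other steps adapt known methods, credited where they are used.

Theorem~\ref{t.main} is a complete dichotomy, but we do not know whether its case (ii) always gives a \emph{Hausdorff} limit of horseshoes. The open case is that of non-minimal sets having a dominated splitting with two non-uniform bundles. There our horseshoes lie near $\Lambda$ but might miss a part of it. One would like to create an orbit that is homoclinic to a minimal subset and also visits a prescribed open set. The two connections this requires may destroy each other; a similar difficulty is handled under genericity assumptions in \cite{Wa}.

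\section{Preliminaries}

This section collects the tools we use. Every statement can also be applied to $f^{-1}$.

\paragraph{Transitive sets and long orbits.}
A compact invariant set with a dense forward or backward orbit has a dense set of points whose $\alpha$- and $\omega$-limit sets are both the whole set. An infinite transitive set contains no sink and no source.

We call $L$ a \emph{limit of long orbits} if there are $f_n\to f$ and periodic orbits $P_n$ of $f_n$, with periods tending to infinity, that converge to $L$ in the Hausdorff topology. We may assume that the invariant probabilities on $P_n$ converge to a \emph{limit measure} $\mu$. By the closing lemma, every infinite transitive set is a limit of long orbits \cite[Lemma 6.2]{BCF}.

\paragraph{Dominated splittings.}
Write $\m(A)=\|A^{-1}\|^{-1}$. A continuous invariant splitting into non-trivial bundles $E\oplus F$ is \emph{$N$-dominated} if $\|Df^n|E(x)\|\le\frac12\m(Df^n|F(x))$ for all $x$ and all $n\ge N$. This property passes to limits of diffeomorphisms and of invariant sets. The dominated splittings of a given set are nested, and they are determined by $\dim E$; see \cite{BDV}.

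The \emph{averaged exponents} $\lambda_1\le\dots\le\lambda_d$ of an invariant measure $\mu$ are the integrals of its ordered Lyapunov exponents. If $E\oplus F$ is dominated and $\dim E=i$, then
$$\lambda_i=\lim_{N\to\infty}\frac1N\int\log\|Df^N|E\|\,d\mu<\lambda_{i+1}.$$
The bundle $E$ is uniformly contracted if and only if $\lambda_i<0$ for all $\mu$. An ergodic measure with only negative exponents is carried by a sink \cite{ABC}.

\paragraph{Strong connections.}
A dominated splitting $E^s\oplus E^c\oplus E^u$ is \emph{partially hyperbolic} if $E^s$ is uniformly contracted and $E^u$ is uniformly expanded. The set then has strong leaves $W^{ss}(x)$ and $W^{uu}(x)$ \cite{HPS}. It has a \emph{strong connection} if two of its points, distinct from each other, lie on a common strong leaf. By \cite[Main Theorem and Corollary 1.3]{BC16}, a partially hyperbolic set with one-dimensional center lies in a normally hyperbolic curve if and only if it has no strong connection.

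For nearby points, $z-x$ denotes the difference in a chart. The components of a vector $w$ are $w^s,w^c,w^u$. We put $w^{cu}=w^c+w^u$ and $E^{cu}=E^c\oplus E^u$. The next lemma is standard; compare \cite{BC16}.

\begin{lemma}\label{l.cone}
Let $K$ be a partially hyperbolic set.
\begin{enumerate}
\item Let $Z\supset K$ be an invariant compact set that meets the strong leaves of each $x\in K$ only at $x$. For $x\in K$ and $z\in Z\setminus\{x\}$, the angle between $z-x$ and $E^c(x)$ tends uniformly to $0$ with $d(x,z)$.
\item If $K$ has no strong connection, then neither has any invariant compact set, contained in a small neighborhood of $K$, of a diffeomorphism close to $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use an adapted metric \cite{Go07} and fix $\kappa>0$. If $w=z-x$ is small and $|w^s|\ge\kappa|w^{cu}|$, then the same inequality holds for the preimages, and $|w^s|$ grows by a definite factor. Suppose there are such pairs at arbitrarily small distances. Iterate them backward until their distance reaches a fixed small value, and take a limit. This gives distinct points $x\in K$ and $z\in Z$ whose forward iterates stay close and satisfy the inequality. Thus $z\in W^{ss}(x)$, a contradiction. The unstable component is treated in the same way, which proves item 1.

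After iteration, a strong connection joins two points of a local leaf whose distance lies in a fixed compact interval of $(0,\infty)$. Such pairs pass to the limit, which proves item 2.
\end{proof}

\paragraph{Perturbative tools.}
An \emph{$\varepsilon$-perturbation} is a diffeomorphism at $C^1$-distance less than $\varepsilon$. We use the following results, with the numbering of the arXiv version of \cite{BCF}. Constants may depend on a bound for $Df^{\pm1}$.
\begin{itemize}
\item[(T1)] \cite[Proposition 2.5]{BCF} For each $\varepsilon$ there is $c_0$ with the following property. If $x,y$ are close enough, some $\varepsilon$-perturbation $g$ satisfies $g(x)=f(y)$ and equals $f$ outside $B(x,c_0\,d(x,y))$.

\item[(T2)] \cite[Theorem 3.1]{BCF} An $\varepsilon/2$-perturbation of the derivative over a finite set is realized by an $\varepsilon$-perturbation of $f$. The new map agrees with $f$ on the set and outside an arbitrarily small neighborhood of it, and is linear in charts near the set.

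\item[(T3)] \cite[Propositions 4.1, 4.2]{BCF} Outside the symplectic class, one can perturb the derivative along a periodic orbit, keeping the moduli of the eigenvalues, in either of two ways. An arbitrarily small perturbation makes the eigenvalues simple with arguments in $\pi\mathbb Q$. A perturbation whose size tends to $0$ as the period tends to infinity makes them real.

In the symplectic class, an arbitrarily small perturbation creates a saddle arbitrarily Hausdorff-close to a given periodic orbit, with a multiple of its period \cite[proof of Lemma 6.3]{BCF}.

\item[(T4)] \cite[Theorem 5.1, Remark 5.2]{BCF}, after \cite{Go10}. For each $\varepsilon$ there are $N,T$ with the following property. Let $P$ be a saddle of period greater than $T$ whose stable/unstable splitting is not $N$-dominated. Then some $\varepsilon$-perturbation has a horseshoe that contains $P$ and lies in a prescribed neighborhood of $P$.

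\item[(T5)] \cite[Theorem 3]{BB} Let $(f_n,P_n)$ and $\mu$ be as in the definition of a limit of long orbits. Perturbations of the derivative along $P_n$, in the general linear group and of size tending to $0$, make the exponents of $P_n$ equal to the averaged exponents of $\mu$.

\item[(T6)] The connecting lemma \cite{Ha,WX,Ar}; see also \cite{BC04,C06}. Given $\varepsilon$ and a non-periodic point $w$, there are an integer $N$ and arbitrarily small neighborhoods $B'\subset B$ of $w$ with the following property. Let $f'$ agree with $f$ on the \emph{tower} $\Delta=B\cup\dots\cup f^N(B)$. Let $p,q\notin\Delta$ be such that the forward $f'$-orbit of $p$ and the backward $f'$-orbit of $q$ meet $B'$. Then some $\varepsilon$-perturbation of $f'$, supported in $\Delta$, has an orbit segment from $p$ to $q$. This segment is contained in the union of $\Delta$ and of the two original segments.
\end{itemize}
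By (T2), any homoclinic orbit of a saddle can be made transverse. Smale's theorem then gives horseshoes arbitrarily Hausdorff-close to the closure of that orbit.

\paragraph{Shadowing.}
Let $E\oplus F$ be a $1$-dominated splitting over $L$ for an iterate $h$ of $f$, and let $0<c<1/8$. An orbit segment $x,\dots,h^n(x)$ in $L$ is a \emph{$c$-string} if, for $1\le k\le n$,
\begin{equation}\label{e.string}
\prod_{i=0}^{k-1}\|Dh|E(h^ix)\|\le e^{-ck},\qquad
\prod_{i=1}^{k}\m\big(Dh|F(h^{n-i}x)\big)\ge e^{ck}.
\end{equation}
The Liao--Gan lemma \cite{Gan} states that a cyclic sequence of $c$-strings with small enough jumps is shadowed, as closely as desired, by a periodic orbit. This orbit is a saddle. At the points that shadow the ends of the strings, its local stable and unstable manifolds have a uniform size and are almost tangent to $E$ and $F$. Likewise, a point of $L$ whose whole past satisfies the second inequality has a local unstable manifold of uniform size. See \cite[Section 8]{ABC} and \cite[Section 1]{C11}.

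\paragraph{Non-hyperbolic fixed points.}
We use the reduction principle \cite{PS,KP}. Near a fixed point, a $C^1$-diffeomorphism $h$ is topologically conjugate to
\begin{equation}\label{e.product}
(\xi,t,\zeta)\mapsto(A\xi,\varphi(t),B\zeta),\qquad \|A\|<1,\quad\|B^{-1}\|<1,
\end{equation}
where $\varphi$ is the restriction of $h$ to a center manifold. The $\xi$- and $\zeta$-spaces correspond to the local strong stable and strong unstable manifolds.

\section{Dominated splittings}

We first describe the tangent dynamics of a set that is not a limit of horseshoes. The argument follows Wen's study of systems far from tangencies \cite{We04}, with (T4) supplying local horseshoes.

\begin{proposition}[At most one zero exponent]\label{p.split}
Let $L$ be a limit of long orbits, with limit measure $\mu$, that is not a limit of horseshoes. Then $L$ has a dominated splitting $E\oplus E^c\oplus F$, some of whose bundles may be trivial, with $\dim E^c\le1$. The averaged exponents of $\mu$ are negative along $E$, zero along $E^c$ and positive along $F$. In the symplectic class, $L$ is hyperbolic.
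\end{proposition}

\begin{proof}
Suppose that $L$ is a limit of saddles of stable dimension $i$, for diffeomorphisms tending to $f$ and with periods tending to infinity. By (T4), their splittings are eventually $N$-dominated for a fixed $N$. Hence $L$ has a dominated splitting whose first bundle has dimension $i$.

In the symplectic class, (T3) provides such saddles. The two limit bundles $E,F$ are Lagrangian, and the symplectic form pairs them non-degenerately. So $\|Df^n|E(x)\|\,\m(Df^n|F(x))$ is uniformly bounded away from $0$ and $\infty$. Together with domination, this gives hyperbolicity.

In the other classes, let $\mu$ have $k$ negative and $j$ zero averaged exponents. Apply (T5). In the volume-preserving class, rescale the linear maps by factors tending to $1$ to restore their determinants. The exponents of $P_n$ now converge to those of $\mu$. By (T3) we can make the eigenvalues real, so that the linear maps are triangular in orthonormal bases.

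Fix $i$ with $k\le i\le k+j$ and $0<i<d$. Multiplying the diagonal entries by factors tending to $1$, with product $1$ in the volume-preserving class, turns $P_n$ into a saddle of stable dimension $i$. By (T2) and the first paragraph, $L$ has a dominated splitting for each such $i$. This forces $\lambda_i<\lambda_{i+1}$ for these $i$. Hence $j\le1$, and these splittings give the required decomposition.
\end{proof}

\section{Non-zero exponents}

This section gives two criteria based on shadowing.

\begin{proposition}[One uniform bundle]\label{p.uniform}
Let $\Lambda$ be an infinite transitive set with a dominated splitting $E\oplus F$, where $E$ is uniformly contracted. If an ergodic measure $\nu$ on $\Lambda$ has only positive exponents along $F$, then $\Lambda$ is a limit of horseshoes.
\end{proposition}

The approximation of $\nu$ by saddles is classical; see \cite[Section 1]{C11}. We must also make the horseshoe spread over all of $\Lambda$.

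\begin{proof}
Fix $\eta>0$. We take all local manifolds so small that the orbits built below stay in the $\eta$-neighborhood of $\Lambda$.

Assume first that $\nu$ is non-atomic. Choose $h=f^N$ such that the splitting is $1$-dominated, $\|Dh|E\|\le1/2$ and $\int\log\m(Dh|F)\,d\nu>0$. By the maximal ergodic theorem, there are $c>0$ and a set of positive measure whose points have a past satisfying the second inequality in \eqref{e.string}. Pick such a point $y$ that is backward recurrent for $h$ and has $\alpha(y)=\supp\nu$.

Segments of its past ending at $y$ are $c$-strings. So there are periodic points $p$ arbitrarily close to $y$ with local manifolds of uniform size. Fix one, with orbit $P$, so close to $y$ that $W^s_{loc}(p)$ meets $W^u_{loc}(y)$ at a point $z'$. Then $\alpha(z')=\supp\nu$.

If $\nu$ is carried by a periodic orbit $P$, take $y=p\in P$. By transitivity there is a point $z'\in\Lambda\cap W^s(P)\setminus P$.

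In both cases, choose $x\in\Lambda$ close to $y$ with a dense forward orbit. Its local strong stable manifold, tangent to $E$, meets $W^u_{loc}(p)$ at a point $z$. Then $\omega(z)=\Lambda$. Fix $k$ such that $z,\dots,f^k(z)$ passes within $\eta$ of every point of $\Lambda$.

We now apply (T6) to join $f^k(z)$ to $z'$, with a tower that avoids $P$, the past of $f^k(z)$ and the future of $z'$. In the non-atomic case these three sets form a countable compact set, and we center the tower at a non-periodic point of $\supp\nu$ whose orbit avoids it. In the periodic case we center the tower at $z'$, and then replace $z'$ by its first iterate beyond the tower. We obtain an orbit homoclinic to $P$ whose closure is $\eta$-close to $\Lambda$ in the Hausdorff distance.
\end{proof}

\begin{proposition}[Minimal sets]\label{p.liao}
Let $\Lambda$ be an infinite minimal set with a dominated splitting $E\oplus F$. Assume that $E$ is not uniformly contracted, but that some invariant measure has negative averaged exponents along $E$. Then $f$ has horseshoes arbitrarily Hausdorff-close to $\Lambda$.
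\end{proposition}

This is a case of Liao's selecting lemma \cite{We08}. We include a short proof.

\begin{proof}
Choose $h=f^N$ such that the splitting is $1$-dominated and $\psi=\log\|Dh|E\|$ has negative integral for the given measure. The set $\Lambda$ is a finite union of $h$-minimal sets, permuted by $f$. Restrict to one that carries an $h$-invariant measure for which $\psi$ has negative integral. Take $0<c<1/8$ so small that $\phi=\psi+2c$ still has negative integral.

Since $E$ is not uniformly contracted, there is a point $x$ whose Birkhoff sums $S_n$ of $\phi$ satisfy $S_n\ge2cn$ for all $n$. Call $n$ a \emph{record} if $S_n\ge S_i$ for all $i\le n$. Call it a \emph{$j$-record} if, in addition, the next record is larger than $n+j$. There is also a point all of whose Birkhoff sums of $\phi$ are negative. By minimality, the orbit of $x$ passes near that point with bounded gaps. So there is $R_j$ such that, for each record $n$, the interval $[n,n+R_j]$ contains a $j$-record.

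Let $Y$ be the set of limit points of sequences $h^{n_j}(x)$, where $n_j$ is a $j$-record and $j\to\infty$. Given $\rho>0$, fix $j$ such that $h^n(x)$ is $\rho$-close to $Y$ for every $j$-record $n$. For $y\in Y$, choose a $j'$-record $n$ with $h^n(x)$ $\rho$-close to $y$ and $cj'\ge(R_j+1)\max|\phi|$. Let $n'$ be the next record, and let $n''$ be the first $j$-record with $n''\ge n'$. For $1\le k\le n''-n$,
$$S_{n+k}-S_n\le ck,\qquad S_{n''}-S_{n''-k}\ge0.$$
By domination, the segment from $h^n(x)$ to $h^{n''}(x)$ is a $c$-string. It starts $\rho$-close to $y$ and ends $\rho$-close to a point of $Y$. Repeating this and using compactness, we get a cyclic sequence of $c$-strings with jumps at most $3\rho$.

Letting $\rho\to0$, we obtain saddles whose orbits accumulate only on $\Lambda$ and which have local manifolds of uniform size at some point. Their periods tend to infinity, since $\Lambda$ has no periodic point. Hence two distinct ones are homoclinically related by orbits that stay near $\Lambda$. This gives a horseshoe in any prescribed neighborhood of $\Lambda$. By minimality, it is Hausdorff-close to $\Lambda$.
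\end{proof}

\section{Neutral center}

A partially hyperbolic set with one-dimensional center is \emph{neutral} if all its invariant measures have zero center exponent. In this section we work outside the symplectic class.

\begin{theorem}[Strong connections give horseshoes]\label{t.neutral}
Let $L$ be a neutral partially hyperbolic set that is a limit of long orbits. If $L$ has a strong connection, then $L$ is a limit of horseshoes.
\end{theorem}

We create an orbit homoclinic to $P_n$. It starts at a point of a strong stable leaf of $P_n$ that is very close to another point of $P_n$, and we push its past slowly toward $P_n$. The distance to $P_n$ then decreases geometrically, so pushes at distant times cannot interfere. An extremal choice of the starting point, in the spirit of the closing lemma, excludes the remaining interferences.

\begin{proof}
\noindent{\it Step 1. Constants.}
Fix $\varepsilon>0$. By \cite{Go07}, there are $\lambda\in(0,1)$ and a metric for which the three bundles are orthogonal and each is dominated by the next, with ratio $\lambda^2$, after one iteration. Since $L$ is neutral, for any $\delta>0$ the function $\log\|Df|E^c\|$ is cohomologous to a continuous function bounded by $\delta$. After multiplying the metric by a continuous function, we have on $L$
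$$e^{-\delta}\le\|Df|E^c\|\le e^{\delta},\quad \|Df|E^s\|<\lambda,\quad\|Df^{-1}|E^u\|<\lambda,\quad\|Df^{\pm1}\|<C.$$
The constants $\lambda$ and $C$ do not depend on $\delta$. Neither does the constant $c_0$ of (T1), because a continuous conformal factor does not affect ratios of small distances.

Choose parameters
$$1\gg\sigma\gg\tau\gg\beta\gg\delta>0,$$
each small enough in terms of $\lambda,C,c_0$ and the previous ones. Implicit constants in $O(\cdot)$ depend only on $\lambda,C,c_0$, except in $O(\delta)$, where they may also depend on $\sigma,\tau,\beta$. Next choose $r>0$ small. Finally, put $g=f_n$ and $P=P_n$ with $n$ large.

Extend the metric and the splitting continuously to a neighborhood of $L$. At scales $O(r)$, changes of charts, the non-linearity of $g$ and the non-invariance of the extended splitting cause only relative errors $O(\delta)$. The leaves $W^{ss}_{loc}(p)$ of radius $2r$, for $p\in P$, are tangent to $E^s$ up to $O(\delta)$, and $g$ contracts them by a factor $\lambda$.

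\medbreak\noindent{\it Step 2. Choice of a link.}
A \emph{link} is a triple $(p,q,z)$ with
$$p,q\in P,\qquad z\in W^{ss}_{loc}(p)\setminus\{p\},\qquad z-q\in E^{cu}(q).$$
Its \emph{gap} is $a=|z-q|$ and its \emph{length} is $\ell=|z-p|$. We have $a>0$, because distinct periodic points are not asymptotic.

Links are obtained by \emph{sliding}. Let $z'\in W^{ss}_{loc}(p)$ and suppose that $w=z'-q$ is small. Moving $z'$ along its leaf by $|w^s|+O(\delta)|w|$ brings it into $q+E^{cu}(q)$, at distance $|w^{cu}|+O(\delta)|w|$ from $q$.

A link is \emph{admissible} if $a/\tau\le\ell\le r-a/\tau$. With $Q=10^{1/\beta}$, its \emph{cost} is
$$\chi(a,\ell)=\begin{cases}a^{1-\beta}\ell^{\beta}&\text{if }\ell\le Qa,\\ 10\,(a\ell/Q)^{1/2}&\text{if }\ell\ge Qa.\end{cases}$$
This function is continuous and strictly increasing in both variables. It satisfies $\chi(a,a)=a$ and
\begin{equation}\label{e.cost}
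\chi(\theta a,\theta'\ell)\le(\theta\theta')^{1/2}\chi(a,\ell)\qquad\text{for }\theta\le1\le\theta'.
\end{equation}

The set $L$ contains two points on a common local strong leaf, at a distance in $(0,r/2)$. Approximating them by points of $P$ and sliding, we get admissible links for $g$ or $g^{-1}$ whose cost tends to $0$ as $n\to\infty$. There are finitely many links. Among all admissible links for $g$ and for $g^{-1}$, choose one of least cost $\chi_0$. After reversing time if necessary, it is a link $(p,q,z)$ for $g$. From now on, $a$ and $\ell$ denote its gap and length. Note that $a\le\chi_0$, and that $\chi_0/r$ is as small as we wish in terms of all the parameters.

\begin{lemma}\label{l.link}
Put $T=\lceil2/\sigma\rceil$.
\begin{itemize}
\item[(a)] If a link has gap $a'\le2\chi_0$ and length $\ell'\in[\tau a',a'/\tau]$, then $\chi_0\le(1+\tau)a'$.
\item[(b)] If $w$ is the difference of two points of $P$ and $|w|\le0.9\chi_0$, then $|w^s|,|w^u|\le2\tau|w|$.
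\item[(c)] $d(z,P)\ge(1-3\tau)a$. If $\chi_0<3a$, then also $d(g^{-t}z,P)\ge(1-3\tau)a$ for $1\le t\le T$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply $g^{-1}$ to the link and slide. The gap is multiplied by at most $1+O(\delta)$. The ratio of length to gap is multiplied by a factor in $[\lambda^{-1/2},4C^2]$. After $O(|\log\tau|)$ steps, this ratio lies in $[1/\tau,4C^2/\tau]$. The link is then admissible, and its cost is at most $(1+O(\delta))(4C^2/\tau)^\beta a'\le(1+\tau)a'$.

(b) Let $w=p'-q'$ and suppose $|w^s|>2\tau|w|$. Sliding $p'$ along its own leaf gives a link whose gap $a'$ and length $\ell'$ are at most $0.95\chi_0$, with $\ell'\ge\tau a'$. If $\ell'\le a'/\tau$, this contradicts (a). Otherwise the link is admissible and costs at most $0.95\chi_0$, again a contradiction. The bound on $w^u$ follows in the same way from links for $g^{-1}$.

(c) If $d(z,P)<(1-3\tau)a$, sliding $z$ gives a link with $a'\le(1-2\tau)a$ and $|\ell'-\ell|\le a\le\tau\ell$. This link is admissible. By \eqref{e.cost}, its cost is at most $((1-2\tau)(1+\tau))^{1/2}\chi_0<\chi_0$, which is impossible.

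If $\chi_0<3a$, then $\ell<3^{1/\beta}a$. A failure of the bound at $g^{-t}z$ gives in the same way an admissible link with $a'\le(1-2\tau)a$ and $\ell'\le2C^T\ell$. For small $\beta$ we have $2C^T\ell\le Q(1-2\tau)a$. So the cost of this link is at most $(1-2\tau)^{1-\beta}(2C^T)^\beta\chi_0<\chi_0$, which is impossible.
\end{proof}

\medbreak\noindent{\it Step 3. A backward pseudo-orbit.}

\begin{lemma}\label{l.pseudo}
There are points $z_t=q_t+v_t$, for $t\ge0$, with $z_0=z$, $q_t\in P$ and $v_t\in E^{cu}(q_t)$, such that the numbers $a_t=|v_t|$ satisfy:
\begin{gather}
(1-\sigma)a_t\le d(z_t,P)\le a_t,\label{e.room}\\
a_t/(4C)\le a_{t+1}\le\min\big(e^{-\sigma/2}a_t,\ |Dg^{-1}v_t|\big),\label{e.decay}\\
d(g^{-1}z_t,z_{t+1})=O(\sigma)a_{t+1}.\label{e.jump}
\end{gather}
\end{lemma}

\begin{proof}
Start with $q_0=q$ and $v_0=z-q$. Then \eqref{e.room} holds by Lemma~\ref{l.link}(c). Given $(q_t,v_t)$, put
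$$q'=g^{-1}(q_t),\qquad v'=e^{-\sigma}(Dg^{-1}v_t)^{cu},\qquad z'=q'+v'.$$
Then $d(z',g^{-1}z_t)\le2\sigma a_t$. If $d(z',P)\ge(1-\sigma)|v'|$, set $(q_{t+1},v_{t+1})=(q',v')$. The three estimates then hold.

Otherwise we \emph{switch}: let $q_{t+1}$ be a point of $P$ nearest to $z'$, and put $v_{t+1}=(z'-q_{t+1})^{cu}$. We check below that a switch occurs only when $|v'|\le\chi_0/3$. Granting this, $|q_{t+1}-q'|\le2|v'|\le0.9\chi_0$. By Lemma~\ref{l.link}(b), the stable component of $z'-q_{t+1}$ is $O(\tau)a_t$. Hence $d(z_{t+1},z')=O(\tau)a_t$. Moreover,
$$d(z',P)\ge(1-\sigma)a_t/C-2\sigma a_t\ge a_t/(2C).$$
Since $\tau\ll\sigma$, the three estimates follow.

It remains to check the claim about switches. It is clear if $\chi_0\ge3a$, so assume $\chi_0<3a$. Consider the construction of $z_t$, for $t\le T$, when no switch has yet occurred. Then $q'=g^{-t}q$. With $w=g^{-t}z-q'$, we have $v'=e^{-\sigma t}w+O(\delta)a$. By Lemma~\ref{l.link}(c),
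$$(1-3\tau)a\le d(g^{-t}z,P)\le|w|\le(1+O(\delta))a.$$
Since $e^{-\sigma t}\ge e^{-3}$, it follows that
$$d(z',P)\ge d(g^{-t}z,P)-(1-e^{-\sigma t})|w|-O(\delta)a\ge e^{-\sigma t}|w|-4\tau a\ge(1-\sigma)|v'|.$$
So there is no switch up to time $T$. After that time, $|v'|\le a_T\le a/3\le\chi_0/3$.
\end{proof}

\medbreak\noindent{\it Step 4. Disjoint supports.}
Let $B_t$ be the closed ball with center $z_t$ and radius $c_1\sigma a_t$. Here $c_1=O(1)$ is chosen so that $B_t$ is twice as large as the ball that (T1) needs to remove a jump of size \eqref{e.jump}. By \eqref{e.room}, these balls avoid $P$.

\begin{lemma}\label{l.disjoint}
The balls $B_t$, $t\ge0$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Suppose that $B_t$ meets $B_{t+k}$, with $k\ge1$. By \eqref{e.room}, $a_{t+k}\ge(1-O(\sigma))a_t$. By \eqref{e.decay}, this implies $k=O(1)$ and
$$(1-O(\sigma))a_t^2\le|Dg^{-1}v_t|^2\le|v_t^c|^2+\lambda^2|v_t^u|^2+O(\delta)a_t^2.$$
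Therefore $|v_t^u|=O(\sqrt\sigma)a_t$.

By \eqref{e.jump}, $g^{-k}$ moves $z_t$ by $O(\sigma)a_t$, and so does $G=g^{-2k}$. Near $z_t$, the map $G$ is a square, so its derivative along $E^c$ is $1+O(\delta)$. Hence $|G(q_t)-q_t|=O(\sqrt\sigma)a_t$.

Consider the points $G^i(q_t)\in P$ and the steps $w_i=G^{i+1}(q_t)-G^i(q_t)$. These steps are non-zero, since the period of $P$ is large. As long as the points remain in $B(z_t,2a_t)$ and the steps have size $O(\sqrt\sigma)a_t$, Lemma~\ref{l.link}(b) applies. It shows that the steps are almost parallel to $E^c$, and so $w_{i+1}^c=(1+O(\delta))w_i^c$. Thus the $w_i^c$ all have the same direction, and
$$|w_i^c-w_0^c|\le O(\delta)\sum_{j<i}|w_j^c|=O(\delta)a_t.$$
In particular, the bound on the steps persists while the points are in the ball.

Replace $G$ by $G^{-1}$ if necessary, so that the steps point from $q_t$ toward $z_t$. The center coordinate is strictly monotone and $P$ is finite. So the sequence must pass the center coordinate of $z_t$. At that moment it is within $O(\sqrt\sigma)a_t$ of $z_t$. This contradicts \eqref{e.room}.
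\end{proof}

\begin{lemma}\label{l.future}
No iterate $g^k(z)$, $k\ge1$, belongs to a ball $B_t$.
\end{lemma}

\begin{proof}
Suppose $g^k(z)\in B_t$, and put $\lambda'=(1+\lambda)/2$. Sliding $g^k(z)$ by $O(\sigma)a_t$ gives a link $(g^kp,q_t,z')$. Using \eqref{e.room} for the lower bound on its length, we get
$$a'\le(1+O(\sigma))e^{-\sigma t/2}a,\qquad a'/3\le\ell'\le\lambda'\ell.$$
Either Lemma~\ref{l.link}(a) applies to this link, or it is admissible. Hence
\begin{equation}\label{e.alt}
\chi_0\le\max\big((1+\tau)a',\ \chi(a',\lambda'\ell)\big).
\end{equation}
If $\ell\ge4Qa/\lambda'$, then $\chi_0\ge10a$ and $\chi(a',\lambda'\ell)\le((1+O(\sigma))\lambda')^{1/2}\chi_0<\chi_0$. This contradicts \eqref{e.alt}. So $\ell\le4Qa/\lambda'$.

Inequality \eqref{e.alt} also forces $(1+\tau)a'\ge a$, and hence $t=O(1)$. By \eqref{e.jump}, the integer $j=k+t$ satisfies $|g^jz-z|=O(\sigma)a$. Now write
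$$p-g^jp=(p-z)+(z-g^jz)+(g^jz-g^jp).$$
The first and last terms lie in $E^s$, up to an error $O(\delta)\ell=O(\delta)a$. The first has norm $\ell$, and the last has norm at most $\lambda\ell$. So sliding $p$ along its leaf gives a link $(p,g^jp,z'')$ with gap $O(\sigma)a$ and length in $[(1-\lambda)\ell/3,4\ell]$. This link is admissible. By \eqref{e.cost}, it costs $O(\sqrt\sigma)\chi_0<\chi_0$, a contradiction.
\end{proof}

\medbreak\noindent{\it Step 5. The homoclinic orbit.}
Let $R>0$ be much smaller than the distance between any two points of $P$. No switch occurs once $a_t<R$.

Use (T2) to multiply the center derivative along $P$ by a factor $1+O(\delta)$. In the volume-preserving class, compensate along a strong bundle. We get a diffeomorphism $g'$ for which $P$ is a saddle with unstable space close to $E^{cu}$. We may require that $g'^{-1}$ contract small local unstable manifolds by $e^{-\delta}$ at each step. This perturbation has size $O(\delta)$ and keeps $P$, so \eqref{e.jump} remains true for $g'$.

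The support of the perturbation can be taken arbitrarily small. Then the stable manifold of $p$ for $g'$ contains a point $\tilde z$ arbitrarily close to $z$. We claim that its forward orbit avoids the balls $B_t$, $t\ge1$. The union of $P$ and of these balls is compact. By Lemmas~\ref{l.disjoint} and~\ref{l.future}, it contains no forward iterate of $z$. So it contains none of the finitely many iterates of $\tilde z$ that come before the orbit is $R$-close to the orbit of $p$. The later iterates lie in narrow stable cones at the points of $P$. The balls at that scale lie in narrow cones around $E^{cu}$. This proves the claim. Replace $z_0$ by $\tilde z$.

Take $t_1$ very large, and replace $z_{t_1}$ by a point of $W^u_{loc}(q_{t_1})$ at distance $O(\delta)a_{t_1}$ from it. Its $i$-th preimage, $i\ge1$, is within $2e^{-\delta i}a_{t_1}$ of $g^{-i}(q_{t_1})$. Suppose this preimage lies in some $B_t$ with $t\le t_1$. Then $a_t\le3a_{t_1}$, so $t_1-t=O(1/\sigma)$. Also $q_t=g^{-i}(q_{t_1})$, so $i+t_1-t$ is a positive multiple of the period. For large $n$, this gives $2e^{-\delta i}<1/2$, which contradicts \eqref{e.room}. Thus the past of $z_{t_1}$ avoids $B_1,\dots,B_{t_1}$.

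Finally, apply (T1) in the disjoint balls $B_1,\dots,B_{t_1}$. We get an $\varepsilon$-perturbation of $g'$ that sends $z_t$ to $z_{t-1}$ for $1\le t\le t_1$. It leaves unchanged the orbit $P$, the past of $z_{t_1}$ and the future of $z_0$. So it has an orbit homoclinic to $P$, contained in the $2r$-neighborhood of $P$. Since $\varepsilon$, $\delta$ and $r$ are arbitrarily small and $P_n\to L$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{t.hausdorff}}

We combine the three previous sections.

\begin{proof}[Proof of Theorem \ref{t.hausdorff}]
Let $\Lambda$ be an infinite transitive set that is minimal or satisfies (H). Assume it is not a limit of horseshoes. We show that
\begin{equation}\label{e.star}
\Lambda\text{ is neutral and has no strong connection.}
\end{equation}
By \cite{BC16}, it then lies in a normally hyperbolic curve.

Let $E\oplus E^c\oplus F$ and $\mu$ be given by Proposition~\ref{p.split}. Since $\Lambda$ has no sink or source, neither $E$ nor $F$ is the whole tangent bundle.

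Suppose $E^c$ is trivial. By (H), or by Proposition~\ref{p.liao} in the minimal case, one of the two bundles is uniform. After reversing time if necessary, $E$ is uniformly contracted. Some ergodic component of $\mu$ has only positive exponents along $F$. So Proposition~\ref{p.uniform} gives a contradiction.

Hence $\dim E^c=1$, and we are not in the symplectic class. The center exponent of $\mu$ is zero, so $E^c\oplus F$ is not uniformly expanded and $E\oplus E^c$ is not uniformly contracted. By (H), or by Proposition~\ref{p.liao} for $f$ and $f^{-1}$, the splitting is partially hyperbolic.

Suppose an ergodic measure has positive center exponent. It is not carried by a source, so $E$ is non-trivial. Proposition~\ref{p.uniform}, applied to $E\oplus(E^c\oplus F)$, gives a contradiction. Negative center exponents are excluded in the same way. So $\Lambda$ is neutral, and Theorem~\ref{t.neutral} completes the proof of \eqref{e.star}.
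\end{proof}

\begin{proof}[Proof of Corollary \ref{c.main}]
In the symplectic class, a set that is not a limit of horseshoes is hyperbolic by Proposition~\ref{p.split}. This contradicts Proposition~\ref{p.uniform}, and proves item 1.

Partial hyperbolicity with $\dim E^c\le1$ implies (H), since dominated splittings are nested. If $f$ preserves a volume and $d\le3$, each dominated splitting $E\oplus F$ has a one-dimensional bundle. The product of the Jacobians of $f^n$ along $E$ and $F$ is bounded away from $0$ and $\infty$, so domination makes that bundle uniform. Thus (H) holds here too, and Theorem~\ref{t.hausdorff} gives one implication of item 2.

Conversely, let $\Lambda$ lie in a normally hyperbolic curve. Let $H$ be a horseshoe of a nearby diffeomorphism, contained in a small neighborhood of $\Lambda$. It is partially hyperbolic, and its center is either contracted or expanded. So its unstable or its stable manifolds are strong leaves, and $H$ has a strong connection. This contradicts Lemma~\ref{l.cone}.
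\end{proof}

\section{Proof of Theorem \ref{t.main}}

The last paragraph shows that cases (i) and (ii) exclude each other. Minimal sets are covered by Theorem~\ref{t.hausdorff}, and the symplectic class by Corollary~\ref{c.main}. It remains to prove (ii) for non-minimal sets in the other two classes.

We will see that $\Lambda$ meets a strong leaf of a minimal subset at a new point. We use this point to build a neutral set to which Theorem~\ref{t.neutral} applies. The idea of leaving a minimal set along its strong leaves appears in \cite{C11}, under a topological assumption on the central dynamics. We replace that assumption by a Denjoy-type argument; compare \cite[Section 5.4]{BC16}.

\begin{lemma}\label{l.gap}
Let $K$ be an infinite minimal set, partially hyperbolic with one-dimensional center. Let $Z\supset K$ be an invariant compact set that meets the strong leaves of each $x\in K$ only at $x$. Then there is an open set $W$ meeting $K$ such that $K$ is the only transitive subset of $Z$ that meets $W$.
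\end{lemma}

\begin{proof}
By Lemma~\ref{l.cone}, at a small scale $r$, the points of $K$ together with any one point of $Z$ are ordered by their center coordinate. The map $f$ preserves betweenness for this order. Fix $r'\ll r$.

A \emph{side} of $x\in K$ is an orientation of $E^c(x)$. It is \emph{free} if $K$ has no point on that side within distance $r'$ of $x$. Given two very close points of $K$ with close orientations, one of them lies on the chosen side of the other. So there are finitely many free sides. As $K$ has no periodic point, each orbit of sides contains only finitely many free ones. Let $X$ be the set of points having a side that is free at some time $n\ge0$ and at some time $n\le0$. Then $X$ is finite.

Let $W$ be a ball centered in $K\setminus X$, so small that the points of $K$ nearest to any point of $W$ are outside $X$. Take $z\in Z\cap W\setminus K$, and let $x\in K$ be nearest to $z$. No point of $K$ lies between $x$ and $z$. After reversing time if necessary, the side of $x$ containing $z$ is not free at any time $n\ge0$. By induction, for all $n\ge0$ we have $d(f^nx,f^nz)\le2r'$, and no point of $K$ lies between $f^nx$ and $f^nz$.

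We claim that $d(f^nx,f^nz)\to0$. Otherwise there are two times $n\ne n'$ at which this distance is bounded below and the two sides are arbitrarily close. Then one of the distinct points $f^nx,f^{n'}x$ lies between the other and the corresponding iterate of $z$, which is impossible.

Thus each $z\in Z\cap W$ has $\omega(z)\subset K$ or $\alpha(z)\subset K$. A transitive subset of $Z$ that meets $W$ has a point in $W$ whose two limit sets are the whole subset. So it equals $K$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t.main}]
Let $\Lambda$ be transitive and not minimal, and let $K\subset\Lambda$ be minimal. Suppose that (ii) fails for open neighborhoods $U$ and $\cU$. Then, for $g\in\cU$, no invariant compact subset of $U$ is a limit of horseshoes.

\medbreak\noindent{\it Step 1. The set $K$ is a periodic saddle, or is neutral without strong connection.}
If $K$ is infinite, this is \eqref{e.star}.

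Suppose that $K$ is periodic and has at least two eigenvalues of modulus $1$, counted with multiplicity. By (T2) and (T3), an arbitrarily small perturbation makes the return map linear near $K$ and of finite order on its center space. So there is a nearby periodic orbit whose derivative at the period is the identity on that space. Perturb this derivative to a rotation of angle $2\pi/j$ on a plane, with $j$ large, and linearize again. We get periodic orbits of period at least $j$ near $K$. Thus $K$ is a limit of long orbits whose limit measure has two zero exponents. This contradicts Proposition~\ref{p.split}.

\medbreak\noindent{\it Step 2. An entrance and an exit.}
After reversing time if necessary, we find non-periodic points $y,b\in\Lambda$ such that:
\begin{itemize}
\item[--] $y\in W^{ss}(x)$ for some $x\in K$;
\item[--] $\alpha(b)$ contains $K$, and all its invariant measures are carried by $K$;
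\item[--] neither $y$ nor $b$ belongs to $\alpha(b)$.
\end{itemize}

\smallbreak\noindent{\sl Case 1.} $K$ is infinite.

If $\Lambda$ met the strong leaves of each $x\in K$ only at $x$, Lemma~\ref{l.gap} would give $\Lambda=K$. So we find $y$, and $y\notin K$ by Step 1.

By Lemma~\ref{l.cone}, the maximal invariant set $Z$ of a small compact neighborhood of $K$ has no strong connection. Let $W$ be given by Lemma~\ref{l.gap} for $Z$. Choose a smaller compact neighborhood $V$ of $K$, not containing $y$, such that every orbit contained in $V$ meets $W$. Then $K$ is the only transitive set in $V$.

A dense orbit of $\Lambda$ comes arbitrarily close to $K$ and then leaves $V$. Let $b$ be a limit of the corresponding first exit points. Then $b\notin K$, and $f^{-k}(b)\in V$ for all $k\ge1$. So $\alpha(b)\subset V$. The minimal subsets of $\alpha(b)$ and the supports of its ergodic measures are transitive, hence equal to $K$. If $b$ belonged to $\alpha(b)$, this set would be transitive and different from $K$. So $b\notin\alpha(b)$.

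\smallbreak\noindent{\sl Case 2.} $K$ is periodic.

Let $h$ be an iterate of $f$ that fixes a point $p\in K$ and preserves the orientation of the center. Use the coordinates \eqref{e.product} in a small closed box $V$ around $p$. The map $\varphi$ is increasing; for a saddle there is no coordinate $t$.

By transitivity, $\Lambda$ contains finite maximal segments of $h$-orbits in $V$ that pass arbitrarily close to $p$. Along each segment, $t$ is monotone and has constant sign. So $t$ tends uniformly to $0$ either before or after the close passage. After extracting a subsequence and reversing time, we may assume it is before. The first points of the segments then accumulate at a point $y=(\xi,0,0)\ne p$.

If $t$ also tends to $0$ at the last points, these accumulate at a point $b=(0,0,\zeta)\ne p$. Otherwise, infinitely many segments cross a fixed level $\theta\neq0$, starting from values of $t$ that tend to $0$. So $\varphi$ has no fixed point between $0$ and $\theta$, including $\theta$, and it moves these points away from $0$. In this case let $b$ be a limit of the first points beyond the level $\theta$. In both cases $b\ne p$ and $h^{-n}(b)\to p$. Hence $\alpha(b)=K$.

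\medbreak\noindent{\it Step 3. Joining the exit to the entrance.}
We construct $f_1\in\cU$, equal to $f$ near $\alpha(b)$, with an orbit $\Gamma\subset U$ whose far past is that of $b$ and whose far future is that of $y$.

If $b$ and $y$ are on the same orbit, take $f_1=f$. Otherwise, place small disjoint towers of height $N$ at $b$ and at $y$, inside $U$. By Step 2, they can be chosen to avoid $\alpha(b)$, the past of $f^{-1}(b)$ and the future of $f^{N+1}(y)$. By transitivity, an orbit segment in $\Lambda$ goes from the inner neighborhood of $b$ to that of $y$. Apply (T6) at $b$, to join $f^{-1}(b)$ to the end of this segment. Then apply it at $y$, to join $f^{-1}(b)$ to $f^{N+1}(y)$. The supports are disjoint, so $f_1\in\cU$.

If $K$ is a saddle, $\Gamma$ is a homoclinic orbit, and we get a horseshoe in $U$. So we may assume that $K$ is neutral. Put $L=\overline\Gamma=\Gamma\cup\alpha(b)$. All invariant measures of $f_1$ on $L$ are carried by $K$.

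\medbreak\noindent{\it Step 4. The set $L$ is a limit of long orbits for $f_1$.}
If $K$ is infinite, both ends of $\Gamma$ accumulate on a non-periodic point of $K$. Apply (T6) at this point, with smaller and smaller perturbations and towers. We get periodic orbits that contain longer and longer pieces of $\Gamma$ and converge to $L$.

If $K$ is periodic, replace $y$ and $b$ by iterates $(\xi,0,0)$ and $(0,t_b,\zeta)$ in a box where $f_1=f$. The orbit segments of $h$ from $(\xi,\varphi^{-n}(t_b),B^{-n}\zeta)$ to $(A^n\xi,t_b,\zeta)$ start near $y$ and end near $b$. As $n\to\infty$, the corresponding segments of $f$-orbits converge to the union of $K$, the future of $y$ and the past of $b$. Only their endpoints approach the isolated points $y$ and $b$ of $L$. Two applications of (T1) close them up with the part of $\Gamma$ between $b$ and $y$.

\medbreak\noindent{\it Step 5. Conclusion.}
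The limit measure is carried by $K$, so it has exactly one zero exponent. By Proposition~\ref{p.split}, the splitting of $K$ extends to a dominated splitting over $L$ for $f_1$. Since all invariant measures on $L$ are carried by $K$, the set $L$ is partially hyperbolic and neutral. It contains a forward iterate of $y$, which lies on the strong stable leaf of a point of $K$. By Theorem~\ref{t.neutral}, $L$ is a limit of horseshoes for $f_1$. This contradicts the choice of $U$ and $\cU$.
\end{proof}

\end{document}
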